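\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[unicode]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FFp}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\Vbar}{\overline{V}_{k,a}}
\newcommand{\Tbar}{\overline{\Theta}_{k,a}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
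\newtheorem{corollary}[theorem]{Corollary}

\title[Reductions of crystalline representations of non-subtle weight]{On the reductions of crystalline representations of non-subtle weight: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arsovski determined the reductions modulo $p$ of the two-dimensional crystalline representations $V_{k,a}$ on the ``non-subtle'' components of weight space. We give a short proof of his classification. It treats integer and non-integer slopes, small and large weights, and all regions of a component together, by finding two relations satisfied by a single vector in the associated representation of $\GL_2(\QQ_p)$.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background}
Fix an odd prime $p$, an integer $k\ge2$, and $a\in\overline{\QQ}_p$ with $v_p(a)>0$, and put $\nu=\lfloor v_p(a)\rfloor+1$. Let $V_{k,a}$ be the irreducible crystalline representation of $G_{\QQ_p}$ with Hodge--Tate weights $(0,k-1)$ for which Frobenius on $D_{\mathrm{cris}}(V_{k,a}^*)$ has characteristic polynomial $X^2-aX+p^{k-1}$. Let $\Vbar$ be its semi-simplified reduction. Breuil, Buzzard, and Emerton conjectured that, for even $k$, this reduction can be reducible only when the slope $v_p(a)$ is an integer.

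Arsovski calls the weight $k$ \emph{non-subtle} if
\[k\not\equiv 3,4,\ldots,2\nu+1 \bmod p-1.\]
He proved the conjecture for these weights in~\cite{Ars1}, and determined $\Vbar$ for them in~\cite{Ars2}. Slopes less than $2$ had been treated in \cite{BG09}, \cite{BG15}, and~\cite{BGR18}. More recently, Bhattacharya, Ghate, and Vangala~\cite{BGV26} have studied non-integer slopes less than $p-1$, and Ghate and Majumder~\cite{GM26} slope $2$; both articles also cover many subtle weights. All of these works filter a representation $\Tbar$ of $\GL_2(\QQ_p)$ and eliminate its subquotients one at a time. By other methods, the proof of the ghost conjecture in~\cite{LTXZ} determines the slopes that occur above a sufficiently generic reducible representation.

The purpose of this article is to give a short proof of the classification in~\cite{Ars2}. We use no result of \cite{Ars1} or~\cite{Ars2}. The only substantial input is the one shared by all computations of $\Tbar$, namely the compatibility of the $p$-adic and modulo $p$ local Langlands correspondences.

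\subsection{Results}
Assume that $k\ge3$ (we return to $k=2$ below) and write
\[r=k-2=s+\beta(p-1),\qquad 1\le s\le p-1,\qquad \beta\in\ZZ_{\ge0}.\]
Then $k$ is non-subtle exactly when $s\ge2\nu$. In that case put $b_i=s+i(p-1)+2$. For $0\le i\le\nu-2$ and $1\le j\le\infty$, write $k\in\RR_{i,j}$ if $v_p(k-b_i)=j$. This holds for at most one pair $(i,j)$, and we write $k\in\RR_0$ if it holds for none.

Let $\omega$ and $\omega_2$ be the fundamental characters of levels one and two, and let $\mu_\lambda$ be the unramified character taking geometric Frobenius to $\lambda$. For $p+1\nmid l$, let $\ind(\omega_2^l)$ be the irreducible representation that has determinant $\omega^l$ and restricts to $\omega_2^l\oplus\omega_2^{pl}$ on inertia. Put
\[\Irr(l)=\ind(\omega_2^{l-1}),\qquad \Red(l,\lambda)=\mu_\lambda\omega^{s+l-\nu+2}\oplus\mu_{\lambda^{-1}}\omega^{\nu-l-1}.\]
A $p$-adic unit in the place of $\lambda$ stands for its reduction. The classification consists of the following two statements, which are theorems~1 and~2 of~\cite{Ars2}.

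\begin{theorem}[Arsovski]\label{thm1}
If $k\ge3$ is non-subtle and $v_p(a)\notin\ZZ$, then
\[\Vbar\cong\begin{cases}\Irr(b_{\nu-1})&\text{if }k\in\RR_0,\\ \Irr(b_{\max\{i,\nu-j-1\}})&\text{if }k\in\RR_{i,j}.\end{cases}\]
\end{theorem}

\begin{theorem}[Arsovski]\label{thm2}
If $k\ge3$ is non-subtle and $v_p(a)=\nu-1\in\ZZ_{>0}$, then
\[\Vbar\cong\begin{cases}\Red(0,\lambda_0)&\text{if }k\in\RR_0,\\ \Red(j,\lambda_{i,j})&\text{if }k\in\RR_{i,j}\text{ and }i+j<\nu-1,\\ \Irr(b_i)&\text{if }k\in\RR_{i,j}\text{ and }i+j\ge\nu-1,\end{cases}\]
where
\[\lambda_0=\frac{\binom{s-\nu+2}{\nu-1}a}{\binom{s-k+2}{\nu-1}p^{\nu-1}},\qquad
\lambda_{i,j}=\frac{(-1)^{\nu+i+j+1}(\nu-j-1)\binom{\nu-j-2}{i}\binom{s-\nu+j+2}{\nu-j-1}a}{(k-b_i)p^{\nu-j-1}}.\]
\end{theorem}

Our formulation differs from that of~\cite{Ars2} in two details. First, the weights $k=b_i$ are handled there by quoting~\cite{BLZ04}; here they are the case $j=\infty$. Second, the hypotheses there allow $k=2$. By~\cite{BLZ04} we have $\overline V_{2,a}\cong\ind(\omega_2)$ for every $a$ with $v_p(a)>0$. This agrees with theorem~\ref{thm1} if $\nu=1$ and contradicts the formulas if $\nu\ge2$, so in the latter case $k=2$ has to be excluded.

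We deduce both theorems from one statement that does not mention the regions. Define
\[c_m=p^m\binom{\beta}{m}\Big/\binom{s-m+1}{m}\qquad\text{for integers }0\le m\le\tfrac{s+1}{2}.\]
The denominators are $p$-adic units, and clearly
\begin{equation}\label{div}
\textstyle\binom{\beta}{l}\in\binom{\beta}{l'}\ZZ_p\qquad\text{for }0\le l'\le l\le p-1.
\end{equation}
Hence $c_0=1$ and $c_{m+1}\in pc_m\ZZ_p$.

\begin{theorem}\label{thm3}
Suppose that $k\ge3$ and $0<v_p(a)<s/2$. Let $m$ be the largest index such that $v_p(c_m)\le v_p(a)$. Then
\[\Vbar\cong\begin{cases}\ind(\omega_2^{s+1+m(p-1)})&\text{if }v_p(c_m)<v_p(a),\\ \mu_{a/c_m}\,\omega^{s+1-m}\oplus\mu_{c_m/a}\,\omega^{m}&\text{if }v_p(c_m)=v_p(a).\end{cases}\]
\end{theorem}

Besides the non-subtle weights, this covers $s=2\nu-1$ with $v_p(a)<\nu-\frac12$. For non-integer slopes and large enough weights that case is also in~\cite{BGV26}. The table below applies theorem~\ref{thm3} with $p=7$, $a=49$, and $s=6$. It agrees with the machine computations reported in~\cite{Ars2}.
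\[
\begin{array}{cccc|l}
k&\beta&c_1&c_2&\ \Vbar\\[2pt]\hline
8&0&0&0&\ \ind(\omega_2^7)\rule{0pt}{12pt}\\[2pt]
14&1&7/6&0&\ \ind(\omega_2^{13})\\[2pt]
20&2&7/3&49/10&\ \mu_3\omega^5\oplus\mu_5\omega^2\\[2pt]
50&7&49/6&1029/10&\ \mu_6\oplus\mu_6\omega\\[2pt]
56&8&28/3&686/5&\ \ind(\omega_2^{13})
\end{array}
\]

\subsection{Method}
Instead of eliminating subquotients, we select one vector $\xi$ by a maximality condition. Among the suitably rescaled images of the monomials, $\xi$ is the last one of largest size, say the $n$th. This choice makes $\xi$ non-zero in $\Tbar$ and an eigenvector for the Iwahori subgroup. One application of the binomial theorem then gives two relations (proposition~\ref{relations}), which compare $a$ with $c_n$ and with $c_{n+1}$. They force $v_p(c_n)\le v_p(a)\le v_p(c_{n+1})$, and they also give a Hecke eigenvalue that determines $\Vbar$. The coefficients $\binom{\beta}{l}$ are carried along as exact factors. Consequently we never expand around the points $b_i$, distinguish between regions, or pass to large weights by local constancy.

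Computing $\Vbar$ through $\Tbar$ is the method of Breuil~\cite{Bre03b} and of Buzzard and Gee~\cite{BG09}. Parts (1) and (4) of lemma~\ref{estimates} refine remark~4.4 of~\cite{BG09}. Binomial sums similar to our polynomials $Q_j$ are central to \cite{Ars1}, \cite{Ars2}, and~\cite{BGV26}. The study of modulo $p$ representations through pro-$p$ Iwahori invariants goes back to \cite{BL94} and~\cite{Vig04}, and Chitrao and Ghate~\cite{CG23} use an Iwahori form of the correspondence to compute semi-stable reductions.

\section{From \texorpdfstring{$\Tbar$}{Theta} to \texorpdfstring{$\Vbar$}{V}}

This section recalls standard material; see sections~2 and~4 of~\cite{BG09}. Let $G=\GL_2(\QQ_p)$, let $Z$ be its center, let $K=\GL_2(\ZZ_p)$, and let $I\subset K$ consist of the matrices that are upper triangular modulo $p$. The letter $\zeta$ always runs over the $p$ solutions of $\zeta^p=\zeta$ in $\ZZ_p$. Put
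\[u_\zeta=\mat1\zeta01,\quad w=\mat0110,\quad h=\mat p001,\quad h'=whw=\mat100p,\quad U=\sum_\zeta u_\zeta h.\]
A matrix $g=\mat{g_1}{g_2}{g_3}{g_4}\in K$ acts on the space $\Sym^t$ of forms of degree $t$ by $(gP)(x,y)=P(g_1x+g_3y,g_2x+g_4y)$, and $p\in Z$ acts trivially. The compact induction $\ind_{KZ}^G\Sym^t$ is spanned by the usual functions $[g,P]=g[1,P]$, and its $G$-equivariant Hecke operator $T$ is given by
\begin{equation}\label{hecke}
T[1,P]=\sum_\zeta u_\zeta h\,[1,P(x,py-\zeta x)]+h'\,[1,P(px,y)].
\end{equation}
Let $E=\QQ_p(a)$, with ring of integers $\OO$ and maximal ideal $\mm$. Let $\Theta$ be the image of $\ind_{KZ}^G\Sym^r\OO^2$ in
\[\Pi=(\ind_{KZ}^G\Sym^rE^2)/(T-a),\]
and let $\Tbar=\Theta\otimes_\OO\FFp$.

We identify characters of $G_{\QQ_p}$ and of $\QQ_p^\times$ in such a way that $\omega(p)=1$ and $\mu_\lambda(p)=\lambda$. For $0\le t\le p-1$ put $\sigma_t=\Sym^t\FFp^2$ and $\sigma_t(e)=\sigma_t\otimes\det^e$. For $\lambda\in\FFp$ and a smooth character $\chi$, put
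\begin{align*}
\pi(t,\lambda,\chi)&=\big((\ind_{KZ}^G\sigma_t)/(T-\lambda)\big)\otimes(\chi\circ\det),\\
\rho(t,\lambda,\chi)&=\begin{cases}\ind(\omega_2^{t+1})\otimes\chi&\text{if }\lambda=0,\\ (\mu_\lambda\omega^{t+1}\oplus\mu_{\lambda^{-1}})\otimes\chi&\text{if }\lambda\ne0.\end{cases}
\end{align*}
Every semi-simple two-dimensional representation of $G_{\QQ_p}$ over $\FFp$ is some $\rho(t,\lambda,\chi)$. Part (1) of the next theorem is due to Barthel and Livn\'e~\cite{BL94} and Breuil~\cite{Bre03a}. Part (2) is due to Berger~\cite{Ber10}, building on~\cite{BB10}. Both are recorded in section~2 of~\cite{BG09}.

\begin{theorem}\label{llc}
\leavevmode
\begin{enumerate}
\item The representations $\pi(t,\lambda,\chi)$ have finite length. Two of them have a common Jordan--H\"older factor only if their parameters are linked by a sequence of the moves
\begin{gather*}
(t,\lambda,\chi)\leftrightarrow(t,-\lambda,\chi\mu_{-1}),\qquad (0,\lambda,\chi)\leftrightarrow(p-1,\lambda,\chi),\\
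(t,0,\chi)\leftrightarrow(p-1-t,0,\chi\omega^t).
\end{gather*}
\item Suppose that $a^2\ne4p^{r+1}$ and $a^2\ne(1+p)^2p^r$, and that $\Vbar\cong\rho(t,\lambda,\chi)$. Then $\Tbar$ has finite length, and its semi-simplification is that of
\[\begin{cases}\pi(t,0,\chi)&\text{if }\lambda=0,\\ \pi(t,\lambda,\chi)\oplus\pi(t',\lambda^{-1},\chi\omega^{t+1})&\text{if }\lambda\ne0,\end{cases}\]
where $0\le t'\le p-2$ and $t'\equiv p-3-t\bmod p-1$.
\end{enumerate}
\end{theorem}

From now on we assume that $0<v_p(a)<s/2$. As $s\le r$, part (2) applies. In particular $\Tbar\ne0$.

\begin{corollary}\label{recognition}
Let $0\le t\le p-1$, and let $v\ne0$ be the image of $x^t$ under a $K$-equivariant map $\sigma_t(e)\to\Tbar$. Suppose that either $t>0$ and $Uv=\lambda v$, or $t=0$ and $Uv+h'v=\lambda v$. Then $\Vbar\cong\rho(t,\lambda,\omega^e)$.
\end{corollary}

\begin{proof}
Frobenius reciprocity gives a map $(\ind_{KZ}^G\sigma_t)\otimes(\omega^e\circ\det)\to\Tbar$ that takes the generator $[1,x^t]$ to $v$. By~\eqref{hecke} and $\omega(p)=1$, it kills $(T-\lambda)[1,x^t]$. Hence $\pi(t,\lambda,\omega^e)$ and $\Tbar$ have a common Jordan--H\"older factor. The moves in part (1) of theorem~\ref{llc} preserve $\rho$, and the two summands in part (2) have the same $\rho$. The claim follows.
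\end{proof}

We also need one fact about $\GL_2(\FF_p)$. For $1\le d\le p-1$, let $H_d$ be the space of functions $\FF_p^2\setminus\{0\}\to\FFp$ that are homogeneous of degree $d$, with $K$ acting as it does on forms. By lemma~3.2 of~\cite{AS86}, viewing forms as functions gives an exact sequence
\begin{equation}\label{exact}
0\to\sigma_d(n)\to H_d\otimes{\det}^n\to\sigma_{p-1-d}(n+d)\to0\qquad(n\in\ZZ).
\end{equation}

\section{Combinatorics}\label{seccomb}

In this section $n$ is any integer with $0\le 2n<s$. In $\ZZ_p[z]$ put
\[q=z^{p-1}-1,\qquad\theta=zq=z^p-z,\qquad J=(p,\theta).\]
We have $\theta(z+\zeta)\equiv\theta(z)\bmod p$, so the ideal $J$ is stable under $z\mapsto z+\zeta$. For $1\le i\le p-1$ define an operator $\Delta_i$ on $\ZZ_p[z]$ by
\[\Delta_if=\frac1{p-1}\sum_{\zeta\ne0}\zeta^{-i}\big(f(z+\zeta)-f(z)\big).\]
Orthogonality of characters gives
\begin{equation}\label{delta}
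\Delta_iz^N=\sum_{\substack{0<e\le N\\ e\equiv i\bmod p-1}}\binom Nez^{N-e}.
\end{equation}

\begin{lemma}\label{expansion}
For $0\le j\le n$, the polynomial $Q_j=\Delta_{s-n-j}\,z^{r-j}$ can be written as
\[Q_j=\sum_{l=0}^nA_{j,l}\binom\beta lz^nq^l+p\binom{\beta}{n+1}\big(A_{j,n+1}z^nq^{n+1}+f_j\big)+\tilde f_j,\]
where $f_j\in J^{n+1}$ and $\tilde f_j\in J^{s-n}$ have degree at most $r-s+n$, and the $A_{j,l}\in\ZZ_p$ satisfy
\[A_{j,l}\equiv\binom{s-j-l}{n-l}\quad(0\le l\le n),\qquad A_{j,n+1}\equiv\frac{n+1}{s-n-j}\pmod p.\]
\end{lemma}

\begin{proof}
Put $i=s-n-j$, so that $1\le i\le n+i\le p-1$. Since $z^{r-j}=z^{n+i}(1+q)^\beta$, we have
\[Q_j=\sum_{l\ge0}\binom\beta lP_l,\qquad\text{where }P_l=\Delta_i(z^{n+i}q^l).\]
By~\eqref{delta}, the exponents occurring in $P_l$ are congruent to $n$ modulo $p-1$ and are at most $n+l(p-1)$. As $n<p-1$, it follows that $P_l$ is an integral combination of the monic polynomials $z^n,z^nq,\ldots,z^nq^l$. It also follows that $\deg P_l\le r-s+n$ whenever $\binom\beta l\neq0$.

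We have $P_0=\binom{n+i}{i}z^n$. If $1\le l\le n+i$, then $z^{n+i}q^l=z^{n+i-l}\theta^l$ and $\theta(z+\zeta)^l-\theta(z)^l\in pJ^{l-1}$. Therefore
\begin{equation}\label{Pl}
P_l\equiv\theta^l\Delta_iz^{n+i-l}=\binom{n+i-l}{i}z^nq^l\pmod{pJ^{l-1}}.
\end{equation}
The binomial coefficient here equals $\binom{s-j-l}{n-l}$ if $l\le n$, and is zero if $l>n$.

Consider first the terms with $l\le n+1$. By~\eqref{Pl}, the coefficient of $z^nq^{l'}$ in $P_l$ is divisible by $p$ for $l'<l$. By~\eqref{div}, its contribution to $Q_j$ is a multiple of $p\binom{\beta}{l'}z^nq^{l'}$. This gives $A_{j,0},\ldots,A_{j,n}$ with the required residues. We define $pA_{j,n+1}$ to be the coefficient of $z^nq^{n+1}$ in $P_{n+1}$. This is the leading coefficient of $P_{n+1}$, which by~\eqref{delta} equals
\[\binom{(n+1)p+i-1}{i}=\frac{(n+1)p}{i}\prod_{e=1}^{i-1}\frac{(n+1)p+e}{e}\equiv\frac{(n+1)p}{i}\pmod{p^2}.\]

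The terms with $n+1<l\le n+i$ lie in $p\binom{\beta}{n+1}J^{n+1}$, by \eqref{Pl} and~\eqref{div}, and they give $f_j$. If $l>n+i$, then $\theta^{n+i}$ divides $z^{n+i}q^l$, so $P_l\in J^{n+i}=J^{s-j}\subseteq J^{s-n}$. These terms give $\tilde f_j$.
\end{proof}

\begin{lemma}\label{combinations}
Let $A_{j,l}$ be as in lemma~\ref{expansion}.
\begin{enumerate}
\item If $n\ge1$, there are $C_0,\ldots,C_{n-1}\in\ZZ_p$ such that $\sum_{j<n}C_jA_{j,l}$ is $0$ for $1\le l<n$ and is $1$ for $l=n$. They satisfy
\[\sum_{j<n}C_jA_{j,0}\equiv(-1)^{n+1}\binom{s-n+1}{n}\pmod p.\]
\item There are $D_0,\ldots,D_n\in\ZZ_p$ such that $D_n=1$ and $\sum_{j\le n}D_jA_{j,l}=0$ for $1\le l\le n$. They satisfy
\[\sum_{j\le n}D_jA_{j,0}\equiv(-1)^n,\qquad\sum_{j\le n}D_jA_{j,n+1}\equiv\binom{s-n}{n+1}^{-1}\pmod p.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le l\le n$, the reduction of $A_{j,l}$ is $F_l(j)$, where $F_l(X)=\binom{s-l-X}{n-l}\in\FF_p[X]$ has degree $n-l$. Thus $F_1,\ldots,F_n$ is a basis of the polynomials of degree less than $n$, and the matrix $(A_{j,l})_{0\le j<n,\,1\le l\le n}$ is invertible over $\ZZ_p$. So both systems of equations have unique solutions, over $\ZZ_p$ and also modulo $p$.

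(1) The value $F_l(s-n+1)=\binom{n-l-1}{n-l}$ is $0$ for $l<n$ and $1$ for $l=n$. Hence $\sum_{j<n}C_jF(j)=F(s-n+1)$ for every $F\in\FF_p[X]$ of degree less than $n$. Now take $F=F_0-(-1)^n\binom Xn$.

(2) The $n$th finite difference $F\mapsto\sum_j(-1)^{n-j}\binom njF(j)$ kills $F_1,\ldots,F_n$, so $D_j\equiv(-1)^{n-j}\binom nj$. It takes $F_0$ to $(-1)^n$, and it takes $\frac{n+1}{s-n-X}$ to
\[\frac{(n+1)\,n!}{(s-n)(s-n-1)\cdots(s-2n)}=\binom{s-n}{n+1}^{-1}.\qedhere\]
\end{proof}

\section{Computing in \texorpdfstring{$\Tbar$}{Theta}}

We identify a form $P$ of degree $r$ with the polynomial $f(z)=P(1,z)$, and we write $\cl f$ for the image of $[1,P]$ in $\Pi$. The map $f\mapsto\cl f$ is $K$-equivariant, and we have $u_\zeta f=f(z+\zeta)$ and $wf=z^rf(1/z)$. By~\eqref{hecke},
\begin{equation}\label{eigen}
a\cl f=\sum_\zeta u_\zeta h\cl{f(pz-\zeta)}+wh\cl{(wf)(pz)}.
\end{equation}
Define
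\[\xi_j=a^{-1}p^j\cl{z^j}\qquad(0\le j\le r).\]
If we write $f(z-\zeta)=\sum_jf_{\zeta,j}z^j$ and $wf=\sum_jf_{\infty,j}z^j$, then~\eqref{eigen} becomes
\begin{equation}\label{taylor}
\cl f=\sum_{j=0}^r\Big(\sum_\zeta f_{\zeta,j}\,u_\zeta h\xi_j+f_{\infty,j}\,wh\xi_j\Big).
\end{equation}

The $\cl{z^j}$ generate $\Theta$ over $\OO[G]$ and $\Tbar\ne0$, so they do not all lie in $\mm\Theta$. Hence there is a largest $N\in\ZZ$ such that $L=\mm^N\Theta$ contains every $\xi_j$. The module $L$ is $G$-stable, and we identify $L\otimes_\OO\FFp$ with $\Tbar$ by rescaling. For $c\in E$ we write $O(c)$ for an element of $cL$, and $o(c)$ for an element of $c\,\mm L$.

\emph{Let $n$ be the largest index such that $\xi_n\notin\mm L$}, and put
\[\xi=\xi_n,\qquad\eta=wh\xi,\qquad\alpha=a/p^n,\qquad d=s-2n.\]
Thus $\xi$ and $\eta$ lie in $L\setminus\mm L$, and $\cl{z^n}=\alpha\xi$.

\begin{lemma}\label{estimates}
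\leavevmode
\begin{enumerate}
\item We have $n\le v_p(a)$, and hence $1\le d\le p-1$. For $j<n$ we have $\cl{z^j}=o(\alpha)$.
\item If $g=\mat{g_1}{g_2}{g_3}{g_4}\in I$, then $g\xi=g_1^{s-n}g_4^n\,\xi+o(1)$.
\item Let $f,F\in\ZZ_p[z]$, with $\deg f\le r-s+n$ and $f\equiv\theta^nF\bmod p$. Then
\[\cl f=(-1)^n\sum_\zeta F(-\zeta)\,u_\zeta h\xi+o(1).\]
In particular, $\cl f=o(1)$ if moreover $f\in J^{n+1}$.
\item If $f\in J^{s-n}$ and $\deg f\le r-s+n$, then $\cl f=o(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{taylor}, we have $\cl f=O(1)$ whenever $f$ has integral coefficients.

(1) In particular $\xi=O(p^n/a)$, which forces $n\le v_p(a)<s/2$. For $j<n$ we have $\cl{z^j}=p^{n-j}\alpha\xi_j=o(\alpha)$.

(2) Write $gz^n=(g_1+g_3z)^{r-n}(g_2+g_4z)^n=\sum_je_jz^j$, so that $g\xi=\sum_je_jp^{n-j}\xi_j$. The terms with $j<n$ are $o(1)$. If $j>n$, then $p^{j-n}\mid e_j$ because $p\mid g_3$, and $\xi_j=o(1)$ by the choice of $n$. Finally, $e_n\equiv g_1^{r-n}g_4^n\equiv g_1^{s-n}g_4^n\bmod p$.

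(3) The terms of~\eqref{taylor} with $j>n$ are $o(1)$. For $j\le n$ we have $f_{\infty,j}=0$, because $z^{s-n}$ divides $wf$ and $s-n>n$. Since $f(z-\zeta)\equiv(z^p-z)^nF(z-\zeta)\bmod p$, we have $f_{\zeta,j}\equiv0$ for $j<n$ and $f_{\zeta,n}\equiv(-1)^nF(-\zeta)$. If $f\in J^{n+1}$, we may take $F$ to be a multiple of $\theta$.

(4) The polynomials $f(pz-\zeta)$ and $(wf)(pz)$ are divisible by $p^{s-n}$. Hence~\eqref{eigen} gives $\cl f=O(p^{s-n}/a)=O(\alpha p^s/a^2)$. This is $o(\alpha)$ because $2v_p(a)<s$.
\end{proof}

Put $\varepsilon=1$ if $d=p-1$, which happens only when $n=0$ and $s=p-1$. Put $\varepsilon=0$ otherwise.

\begin{proposition}\label{relations}
We have
\begin{align}
a\,\xi&=c_n\,U\xi+o(a)+o(c_n),\label{relA}\\
c_{n+1}\,\eta&=a\,(U\eta+\varepsilon\xi)+o(a)+o(c_{n+1}).\label{relB}
\end{align}
\end{proposition}

\begin{proof}
Since $2n<s$, section~\ref{seccomb} applies. Put $\gamma=\binom\beta n$ and $\gamma'=p\binom{\beta}{n+1}$. Then $p^n\gamma$ and $p^n\gamma'$ are unit multiples of $c_n$ and $c_{n+1}$, and $\gamma'\in p\gamma\ZZ_p$. Let
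\[\textstyle Y_l=\cl{\binom\beta lz^nq^l}\quad(0\le l\le n),\qquad Y_{n+1}=\cl{\gamma'z^nq^{n+1}}.\]
Each polynomial here either is zero or has degree at most $n+\beta(p-1)=r-s+n$. Lemma~\ref{expansion} and parts (3) and (4) of lemma~\ref{estimates} give
\begin{equation}\label{system}
\cl{Q_j}=\sum_{l=0}^{n+1}A_{j,l}Y_l+o(\alpha)+o(\gamma')\qquad(0\le j\le n).
\end{equation}
We have $Y_0=\alpha\xi$. Part (3) of lemma~\ref{estimates}, with $F=1$ and with $F=q$, gives
\[Y_n=(-1)^n\gamma\,U\xi+o(\gamma),\qquad Y_{n+1}=(-1)^{n+1}\gamma'\,h\xi+o(\gamma').\]
These formulas are trivially true when $\gamma=0$ or $\gamma'=0$, respectively. By its definition, $Q_j$ is a $\ZZ_p$-combination of $K$-translates of $z^{r-j}=wz^j$. So part (1) of lemma~\ref{estimates} shows that $\cl{Q_j}=o(\alpha)$ for $j<n$.

If $n=0$, then~\eqref{relA} follows by comparing the two formulas for $Y_0=Y_n$. If $n\ge1$, we add up the equations~\eqref{system} with the coefficients $C_j$ of lemma~\ref{combinations} and get
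\[\textstyle(-1)^{n+1}\binom{s-n+1}{n}\alpha\,\xi+(-1)^n\gamma\,U\xi=o(\alpha)+o(\gamma).\]
Multiplying by $p^n/\binom{s-n+1}{n}$ gives~\eqref{relA}.

Next we add up the equations~\eqref{system} with the coefficients $D_j$, and apply $(-1)^{n+1}p^nw$. This gives
\begin{equation}\label{first}
(-1)^{n+1}p^n\,w\cl{Q_n}=c_{n+1}\eta-a\,w\xi+o(a)+o(c_{n+1}).
\end{equation}
On the other hand $Q_n=\Delta_d(wz^n)$, so the definition of $\Delta_d$ gives
\[p^n\,w\cl{Q_n}=\frac{a}{p-1}\sum_{\zeta\ne0}\zeta^{-d}\,wu_\zeta w\xi-a\,\varepsilon\xi.\]
For $\zeta\ne0$ we have $wu_\zeta w=u_{1/\zeta}\,w\mat{\zeta}{1}{0}{-1/\zeta}$. By part (2) of lemma~\ref{estimates},
\[\zeta^{-d}\,wu_\zeta w\xi=(-1)^nu_{1/\zeta}w\xi+o(1).\]
Moreover $hwh=pw$ and $p\in Z$ acts trivially, so $U\eta=\sum_\zeta u_\zeta w\xi$. Since $(-1)^n\varepsilon=\varepsilon$, we obtain
\[(-1)^{n+1}p^n\,w\cl{Q_n}=a\,(U\eta-w\xi+\varepsilon\xi)+o(a).\]
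Comparing this with~\eqref{first} proves~\eqref{relB}.
\end{proof}

\section{Proof of theorem~\ref{thm3}}

If $v_p(a)<v_p(c_n)$, then~\eqref{relA} gives $\xi=o(1)$. If $v_p(c_{n+1})<v_p(a)$, then~\eqref{relB} gives $\eta=o(1)$. Both are impossible, so
\[v_p(c_n)\le v_p(a)\le v_p(c_{n+1}).\]
Let $\lambda$ and $\lambda'$ be the reductions of $a/c_n$ and $c_{n+1}/a$. By proposition~\ref{relations}, the non-zero images $\bar\xi,\bar\eta\in\Tbar$ of $\xi,\eta$ satisfy
\begin{equation}\label{modp}
U\bar\xi=\lambda\bar\xi,\qquad U\bar\eta+\varepsilon\bar\xi=\lambda'\bar\eta.
\end{equation}

Conjugation by $wh=\mat01p0$ preserves $I$ and exchanges the diagonal entries. So, by part (2) of lemma~\ref{estimates}, $I$ acts on $\bar\eta$ through the character $g\mapsto g_1^ng_4^{s-n}$. Let $\phi\in H_d\otimes\det^n$ be the function supported on the line $x=0$ with $\phi(0,y)=y^d$. Then $I$ acts on $\phi$ through the same character, and $H_d\otimes\det^n$ is induced from the $I$-module $\FFp\phi$. Hence there is a $K$-equivariant map
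\[\iota:H_d\otimes{\det}^n\to\Tbar,\qquad\iota(\phi)=\bar\eta.\]
The function $u_\zeta w\phi$ equals $(-1)^nx^d$ on the line $\zeta x+y=0$ and vanishes elsewhere. Thus $\sum_\zeta u_\zeta w\phi=(-1)^nx^d$, and
\[\iota\big((-1)^nx^d\big)=\sum_\zeta u_\zeta w\bar\eta=U\bar\xi=\lambda\bar\xi.\]

Suppose first that $\lambda\ne0$. Then $m=n$ and $v_p(c_m)=v_p(a)$. By~\eqref{modp}, corollary~\ref{recognition} applies to the restriction of $\iota$ to $\sigma_d(n)$, and it gives
\[\Vbar\cong\rho(d,\lambda,\omega^n)=\mu_\lambda\omega^{s+1-n}\oplus\mu_{\lambda^{-1}}\omega^n,\]
as required.

Suppose now that $\lambda=0$. Then $\iota$ kills the irreducible submodule $\sigma_d(n)$. By~\eqref{exact}, it factors through $\sigma_t(s-n)$, where $t=p-1-d$. The image of $\phi$ in $\sigma_t(s-n)$ is non-zero and fixed by $u_1$, so it is a non-zero multiple of $x^t$. If $t>0$, then $\varepsilon=0$. If $t=0$, then $\varepsilon=1$ and $\sigma_t(s-n)$ is the trivial representation, so $h'\bar\eta=h'w\bar\eta=h'h\bar\xi=\bar\xi$. In both cases \eqref{modp} and corollary~\ref{recognition} give
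\[\Vbar\cong\rho(p-1-d,\lambda',\omega^{s-n}).\]
If $\lambda'\ne0$, then $m=n+1$ and $v_p(c_m)=v_p(a)$, and this representation is
\[\mu_{1/\lambda'}\,\omega^{s-n}\oplus\mu_{\lambda'}\,\omega^{n+1},\]
as required. If $\lambda'=0$, then $m=n$ and $v_p(c_m)<v_p(a)$, and this representation is
\[\ind(\omega_2^{p-d+(p+1)(s-n)})\cong\ind(\omega_2^{s+1+n(p-1)}),\]
because the first exponent is congruent to $p$ times the second modulo $p^2-1$. This proves theorem~\ref{thm3}.\qed

\section{Proof of theorems~\ref{thm1} and~\ref{thm2}}

Let $k\ge3$ be non-subtle. Then $v_p(a)<\nu\le s/2$, so theorem~\ref{thm3} applies. Its two alternatives are $\Irr(b_m)$ and $\Red(\nu-1-m,a/c_m)$, so it remains to compute $m$ and $c_m$. Since $v_p(c_l)\ge l$ for all $l$, we have $m\le\nu-1$. Since $k-b_i=(p-1)(\beta-i)$, we have
\[v_p(c_l)=l+\sum_{i=0}^{l-1}v_p(k-b_i)\qquad(0\le l\le\nu-1).\]

If $k\in\RR_0$, then $v_p(c_l)=l$ in this range. So $m=\nu-1$, and the reducible alternative occurs exactly when $v_p(a)=\nu-1$. In that case $a/c_m\equiv\lambda_0\bmod\mm$, because $\beta\equiv s-k+2\bmod p$.

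If $k\in\RR_{i,j}$, then $v_p(c_l)=l$ for $l\le i$, and $v_p(c_l)=l+j$ for $i<l\le\nu-1$. So $m=\max\{i,\nu-j-1\}$. As $i\le\nu-2<v_p(a)$, the reducible alternative occurs exactly when $v_p(a)=\nu-1$ and $i+j<\nu-1$. In that case $m=\nu-j-1>i$, and $\beta\equiv i\bmod p$ gives
\[\frac{1}{k-b_i}\binom\beta m=\frac{1}{(p-1)\,m!}\prod_{\substack{0\le l<m\\ l\ne i}}(\beta-l)\equiv\frac{(-1)^{m-i}}{m\binom{m-1}{i}}\pmod p.\]
Therefore
\[\frac a{c_m}\equiv\frac{(-1)^{m-i}\,m\binom{m-1}{i}\binom{s-m+1}{m}\,a}{(k-b_i)\,p^m}=\lambda_{i,j}\pmod\mm.\]
This proves both theorems.\qed

\end{document}
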